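\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defi}{Definition}[section]

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cl}{\mathcal{L}}

\begin{document}

\title[K3 surfaces with an even set]{A short proof of the classification of K3 surfaces with an even set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{K3 surfaces, even sets, Nikulin lattice, moduli}

\begin{abstract}
We give a short proof of the classification, due to Garbagnati and Sarti, of the N\'eron--Severi lattices of rank nine of K3 surfaces with an even set of eight rational curves. We complete a basis of the Nikulin lattice by one class and reduce its intersection numbers with the eight curves. This gives the lattices and their uniqueness in one step, without discriminant groups or double covers. We then show that all these lattices occur and recover the description of the moduli spaces.
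\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Disjoint $(-2)$-curves on a surface form an {\it even set} when their sum is divisible by two in the Picard group, that is, when they are the branch locus of a double cover. Nikulin proved in \cite{nik} that on a complex K3 surface a non-empty even set has eight or sixteen elements. Sixteen curves characterize Kummer surfaces, and eight curves characterize resolved quotients of K3 surfaces by a symplectic involution. Barth studied several families of the second kind in \cite{barth}.

The classification was obtained by Garbagnati and Sarti in \cite{GS}. They determined the N\'eron--Severi lattices of minimal rank, which is nine, proved that all of them occur, and deduced a description of the moduli spaces. The two types in their list are now called standard and non-standard Nikulin surfaces, and they are used in the study of Prym curves (cf.\ \cite{KLV}, \cite{DL}).

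The purpose of this note is to simplify the proof. Let $N_1,\ldots,N_8$ be the curves of the even set, and let $N$ be the lattice spanned by them and by their half sum. The main result is the following; it contains \cite[Proposition 3.1]{GS}, with the additional generator already in normal form.

\smallskip

\noindent{\bf Proposition \ref{main}.}
{\it Suppose that the algebraic K3 surface $X$ has Picard number nine and carries an even set $N_1,\ldots,N_8$. Write $N^{\perp}=\Z L\subset NS(X)$, $L^2=2d>0$ and $\cl_{2d}=\Z L\oplus N$.

\noindent (1) If $d$ is odd, then $NS(X)=\cl_{2d}$.

\noindent (2) If $d$ is even, let $k\in\{2,4\}$ be congruent to $d$ modulo $4$. Then either $NS(X)=\cl_{2d}$ or, after renumbering the $N_i$, $NS(X)$ is equal to
$$
\cl'_{2d}=\cl_{2d}+\Z\,\frac{L+v}{2},\qquad v=-(N_1+\ldots+N_k).
$$
The class $v\in N$ satisfies $v^2\in4\Z$, $v\cdot N_i\in 2\Z$, $v/2\notin N$ and $L^2\equiv -v^2\bmod 8$.}

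\smallskip

The proof in \cite{GS} starts from $\Z L\oplus N$ and looks for its overlattices. One uses the discriminant group to find the admissible glue vectors, shows that only one of them can be added, and compares the different choices under $O(N)$ in a second proposition. The shortest version of this method known to us is the proof by van Geemen and Sarti of the analogous statement for $E_8(-2)$, \cite[Proposition 2.2]{vGS}.

We start instead from $NS(X)/N\cong\Z$. A generator $D$ can be chosen to have intersection number one with $k$ of the curves and zero with the others, where $k=0$, $2$ or $4$. Then $L$ is $D$ or $2D+N_1+\ldots+N_k$, and taking the square ends the proof. No overlattices have to be enumerated or compared. The three values of $k$ correspond to the three kinds of elements in the discriminant group of $N$, listed in the proof of \cite[Lemma 1.10]{vGS}, but we do not need this group.

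In Section \ref{sec:even} we recall some standard facts and check that $N$ is primitive. In Section \ref{sec:NS} we prove Proposition \ref{main} and read off the uniqueness of $\cl'_{2d}$ (\cite[Proposition 3.2, Corollary 3.1]{GS}). Up to this point the only tools are Riemann--Roch, adjunction and the Hodge index theorem.

In Section \ref{sec:moduli} we prove that every lattice of the list occurs, and describe the moduli spaces (\cite[Proposition 3.3, Corollary 3.3]{GS}). In \cite{GS} existence is deduced from the classification of K3 surfaces with a symplectic involution and from the action of the quotient map on cohomology. We use neither. We write $D$ explicitly in the K3 lattice, starting from the embedding of $N$ given in \cite[1.11]{vGS}, and we obtain the curves by reflections. The latter argument is known: it goes back to Nikulin's work on Kummer surfaces \cite{nik}, and general forms are due to Bertin \cite[Lemma 3.1]{bertin} and Garbagnati \cite[Proposition 3.2]{G}. The projective models studied in \cite{GS} and the lattice of the double cover are not discussed here.

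\section{Even sets of rational curves and the Nikulin lattice}\label{sec:even}

Throughout, $X$ is a complex algebraic K3 surface with Picard number $\rho$. The lattice $NS(X)=Pic(X)$ is even, has signature $(1,\rho-1)$, and is primitive in $H^2(X,\Z)$. We use the same letter for a curve and for its class. Riemann--Roch and adjunction give (cf.\ \cite[Chapter 2]{huy}):
\begin{itemize}
\item[(A)] If $x\in NS(X)$ and $x^2=-2$, then $x$ or $-x$ is effective. An irreducible curve $C$ with $C^2<0$ is smooth and rational, and $C^2=-2$.
\end{itemize}

\begin{defi}
An {\rm even set} on $X$ will mean eight disjoint smooth rational curves $N_1,\ldots,N_8$ such that $\hat N=\frac12(N_1+\ldots+N_8)$ belongs to $NS(X)$.
\end{defi}

\begin{defi}[{\cite[Definition 5.3]{morrison}}]
The {\rm Nikulin lattice} $N$ consists of the sums $\sum_{i=1}^8a_iN_i$ whose coefficients are all in $\Z$ or all in $\frac12+\Z$, where $N_i\cdot N_j=-2\delta_{ij}$.
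\end{defi}

This lattice is negative definite, it has the basis $N_1,\ldots,N_7,\hat N$, and $\hat N\cdot N_i=-1$. Its only vectors of square $-2$ are the $\pm N_i$, because $\sum a_i^2\geq 2$ when the $a_i$ are in $\frac12+\Z$.

The next lemma is well known (cf.\ \cite[Lemma 3]{nik}, \cite[Lemma 5.4]{morrison}). We prove it by the usual rigidity argument for $(-2)$-curves, which needs no double cover.

\begin{lemma}\label{primitive}
The lattice $N$ defined by an even set is primitive in $NS(X)$.
\end{lemma}

\begin{proof}
Let $x\in NS(X)\cap(N\otimes\Q)$. Then $x=-\frac12\sum(x\cdot N_i)N_i$, so modulo $N$ we may assume that $2x=\sum_{i\in I}N_i$ for a set of indices $I$. As $x^2=-|I|/2$ is even, either $x\in\{0,\hat N\}$ or $|I|=4$. In the second case $x^2=-2$ and $2x$ is effective, so $x$ is the class of an effective divisor by (A). This divisor contains each $N_i$ with $i\in I$, because $x\cdot N_i=-1$. Removing these four curves, we find that $x-2x=-x$ is effective too, which is absurd.
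\end{proof}

\section{Even sets and N\'eron--Severi lattices}\label{sec:NS}

\begin{prop}\label{main}
Suppose that the algebraic K3 surface $X$ has Picard number nine and carries an even set $N_1,\ldots,N_8$. Write $N^{\perp}=\Z L\subset NS(X)$, $L^2=2d>0$ and $\cl_{2d}=\Z L\oplus N$.

\noindent (1) If $d$ is odd, then $NS(X)=\cl_{2d}$.

\noindent (2) If $d$ is even, let $k\in\{2,4\}$ be congruent to $d$ modulo $4$. Then either $NS(X)=\cl_{2d}$ or, after renumbering the $N_i$, $NS(X)$ is equal to
$$
\cl'_{2d}=\cl_{2d}+\Z\,\frac{L+v}{2},\qquad v=-(N_1+\ldots+N_k).
$$
The class $v\in N$ satisfies
\begin{equation}\label{conditions}
v^2\in4\Z,\qquad v\cdot N_i\in 2\Z,\qquad v/2\notin N,\qquad L^2\equiv -v^2\bmod 8.
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{primitive} we have $NS(X)=N+\Z D$ for some class $D$. Choose its sign so that $L$ is a positive multiple of $D$ modulo $N$. We are free to add elements of $N$ to $D$. Adding $\hat N$ changes the parity of all eight numbers $D\cdot N_i$, so we may assume that at most four are odd. Adding $\pm N_i$ changes $D\cdot N_i$ by $\mp2$ and fixes the other seven. Hence, after renumbering, we may assume that
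$$
(D\cdot N_1,\ldots,D\cdot N_8)=(\underbrace{1,\ldots,1}_{k},0,\ldots,0),\qquad k\leq4.
$$
The number $k=2D\cdot\hat N$ is even.

If $k=0$, then $D$ is orthogonal to $N$, so $D=L$ and $NS(X)=\cl_{2d}$.

If $k=2$ or $4$, then $2D+N_1+\ldots+N_k$ is orthogonal to $N$. It is primitive, since it has a coordinate equal to one in the basis $D,N_1,\ldots,N_7,\hat N$. So it is $L$, that is, $D=(L+v)/2$. Finally $2d-2k=(L+v)^2=4D^2\in 8\Z$. Thus $d\equiv k\bmod 4$, so $d$ is even and $NS(X)=\cl'_{2d}$. As $v^2=-2k$, the conditions \eqref{conditions} are clear.
\end{proof}

\noindent{\bf Remark.} After its first sentence the proof does not refer to the surface. So the proposition holds, in place of $NS(X)$, for every even lattice of signature $(1,8)$ in which $N$ is primitive. We shall use it in this form.

\begin{cor}\label{unique}
Let $d>0$ be even. Up to a permutation of the $N_i$, the lattice $\cl'_{2d}$ is the only proper even overlattice of finite index of $\cl_{2d}$ in which $N$ is primitive and $L$ generates $N^{\perp}$. Every $v\in N$ satisfying \eqref{conditions} defines such an overlattice. The lattice $\cl'_{2d}$ contains both $(L-N_1-\ldots-N_k)/2$ and $(L-N_{k+1}-\ldots-N_8)/2$.
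\end{cor}

\begin{proof}
Uniqueness is the preceding remark. Let $v=\sum a_iN_i$ satisfy \eqref{conditions}. Then the $a_i$ are integers and $\sum a_i\equiv\sum a_i^2\equiv0\bmod 2$. So $x=(L+v)/2$ has integral products with $L$, $N_i$, $\hat N$, and its square is even. Hence $\cl_{2d}+\Z x$ is an even overlattice of index two. No element of the coset $x+\cl_{2d}$ lies in $N\otimes\Q$, nor in $\Q L$ since $v/2\notin N$. So $N$ and $\Z L$ remain primitive. The two classes in the last assertion have sum $L-\hat N$, and the first is in $\cl'_{2d}$ by definition.
\end{proof}

\section{Existence and moduli of K3 surfaces with an even set}\label{sec:moduli}

In this section $\Gamma$ denotes one of the lattices $\cl_{2d}$ with $d>0$, or $\cl'_{2d}$ with $d>0$ even. Let $\Lambda$ be the K3 lattice, the unique even unimodular lattice of signature $(3,19)$ (\cite[Chapter V]{serre}). We need two general facts.
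\begin{itemize}
\item[(B)] Every $h\in NS(X)\otimes\R$ with $h^2>0$ is carried to a nef class by an isometry of $NS(X)$, which is up to sign a product of reflections in $(-2)$-classes (\cite[Chapter 8, \S2]{huy}).
\item[(C)] (Surjectivity of the period map, \cite[Chapter 7, \S4]{huy}.) If $\omega\in\Lambda\otimes\C$ satisfies $\omega^2=0$ and $\omega\cdot\bar\omega>0$, then it is the period of a marked complex K3 surface. The N\'eron--Severi lattice of this surface is $\omega^{\perp}\cap\Lambda$, and the surface is algebraic if this lattice contains a class of positive square.
\end{itemize}

\begin{prop}\label{curves}
If $N$ is primitively embedded in $NS(X)$, then an isometry of $NS(X)$ carries $N_1,\ldots,N_8$ to the classes of the curves of an even set.
\end{prop}

\begin{proof}
Choose $h\in N^{\perp}\otimes\R$ with $h^2>0$ and $h^{\perp}\cap NS(X)=N$. For $\rho=9$ a generator of $N^\perp$ will do. In general the vectors of positive square form a non-empty open subset of $N^{\perp}\otimes\R$ and, since $N$ is primitive, each of the countably many classes outside $N$ excludes only a hyperplane.

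By (B) we may assume that $h$ is nef. The reflection in $N_i$ changes the sign of $N_i$, fixes $h$ and the other $N_j$, and preserves $N$. So by (A) we may also assume that every $N_i$ is effective. Let $C$ be an irreducible component of an effective divisor of class $N_i$. As $h$ is nef and $h\cdot N_i=0$, we have $h\cdot C=0$, so $C\in N$. Thus $C^2<0$, and $C$ is a smooth rational curve with $C^2=-2$. Being effective, its class is one of the $N_j$. These are linearly independent, so the divisor is $C$ itself. The eight curves so obtained are disjoint because $N_i\cdot N_j=0$ for $i\ne j$, and their sum is $2\hat N$.
\end{proof}

\begin{prop}\label{existence}
Every $\Gamma$ is the N\'eron--Severi lattice of an algebraic K3 surface on which $N_1,\ldots,N_8$ are the classes of the curves of an even set.
\end{prop}

\begin{proof}
Let $\varepsilon_1,\ldots,\varepsilon_{16}$ satisfy $\varepsilon_i\cdot\varepsilon_j=-\delta_{ij}$. The vectors $\sum x_j\varepsilon_j$, with the $x_j$ all in $\Z$ or all in $\frac12+\Z$ and with $\sum x_j$ even, form the even unimodular lattice $\Gamma_{16}(-1)$ of \cite[Chapter V, 1.4.3]{serre}. So we can take $\Lambda=U^3\oplus\Gamma_{16}(-1)$. Let $e,f$ be a basis of the first hyperbolic plane $U$, with $e^2=f^2=0$ and $e\cdot f=1$.

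For $\Gamma=\cl_{2d}$ put $k=0$ and $m=d$. For $\Gamma=\cl'_{2d}$ take $k$ as in Proposition \ref{main} and $m=(d+k)/4\in\Z$. Define
$$
N_i=\varepsilon_i+\varepsilon_{i+8},\qquad D=e+mf-(\varepsilon_1+\ldots+\varepsilon_k).
$$
These vectors and $\hat N=\frac12\sum\varepsilon_j$ lie in $\Lambda$. We have $D^2=2m-k$, and $D\cdot N_i$ is one for $i\leq k$ and zero otherwise. Put $L=D$ if $k=0$, and $L=2D+N_1+\ldots+N_k$ if $k>0$. Then $L$ is orthogonal to $N$, and its square, $2m$ or $8m-2k$ respectively, is $2d$. Hence $N+\Z D=\Gamma$.

This sublattice is primitive. Indeed, suppose that a rational combination $aD+\sum a_iN_i$ lies in $\Lambda$. The coefficient of $e$ shows that $a\in\Z$. Then $\sum a_iN_i\in\Gamma_{16}(-1)$, so the $a_i$ are all in $\Z$ or all in $\frac12+\Z$.

Since $\Gamma^{\perp}$ has signature $(2,11)$, the set
$$
\mathcal{D}_{\Gamma}=\{\omega\in\PP(\Gamma^{\perp}\otimes\C):\ \omega^2=0,\ \omega\cdot\bar\omega>0\}
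$$
is a non-empty open subset of a smooth quadric of dimension eleven. As $\Gamma$ is primitive, each $x\in\Lambda\setminus\Gamma$ cuts a nowhere dense hyperplane section on it. For $\omega$ outside these countably many sections we have $\omega^{\perp}\cap\Lambda=\Gamma$. Now apply (C) and Proposition \ref{curves}.
\end{proof}

To state the result in terms of moduli we use, as in \cite{GS}, Dolgachev's lattice polarized K3 surfaces \cite{dolgachev}. We take the definition as corrected by Alexeev and Engel \cite[Definition 4.2]{AE}, who use the word quasipolarized. Fix $h\in\Gamma\otimes\R$ with $h^2>0$, lying in no proper rational subspace. A {\it $\Gamma$-polarization} of $X$ is a primitive embedding $j:\Gamma\to NS(X)$ such that $j(h)$ is nef. The following holds for every even lattice of signature $(1,8)$.
\begin{itemize}
\item[(D)] The primitive embedding $\Gamma\subset\Lambda$ is unique up to $O(\Lambda)$ (Nikulin; see \cite[Corollary 2.9]{morrison}). Let $G$ be the group of isometries of $\Lambda$ which are the identity on $\Gamma$; it is an arithmetic subgroup of $O(\Gamma^{\perp})$. The period map identifies the isomorphism classes of pairs $(X,j)$ with the points of $\mathcal{D}_{\Gamma}/G$. This quotient is their coarse moduli space, in the separated version where the curves orthogonal to $j(\Gamma)$ are contracted (\cite[\S3]{dolgachev}, \cite[Theorem 4.7 and \S5]{AE}).
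\end{itemize}

\begin{cor}\label{moduli}
An algebraic K3 surface has an even set of eight curves if and only if it has a $\Gamma$-polarization for some $\Gamma=\cl_{2d}$ or $\cl'_{2d}$. These surfaces are therefore parametrized by the coarse moduli spaces $\mathcal{D}_{\Gamma}/G$. Each space has dimension eleven, and its very general point has N\'eron--Severi lattice $\Gamma$, so Picard number nine.
\end{cor}

\begin{proof}
Let $X$ have an even set. As $N$ is negative definite, $N^{\perp}\subset NS(X)$ contains a class $H$ with $H^2>0$. The primitive closure of $\Z H\oplus N$ is even of signature $(1,8)$, and $N$ is primitive in it by Lemma \ref{primitive}. By the remark after Proposition \ref{main} it is one of the lattices $\Gamma$. Composing its inclusion with an isometry given by (B), we get a $\Gamma$-polarization.

Conversely, $N$ is primitive in $\Gamma$, so every $\Gamma$-polarized surface has an even set by Proposition \ref{curves}. The remaining assertions follow from (D) and from the last paragraph of the proof of Proposition \ref{existence}.
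\end{proof}

\end{document}
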